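\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\oG}{\overline G}
\newcommand{\K}{\mathcal K}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Equivariant compactifications of discrete quotients]{On equivariant compactifications of discrete quotients of semisimple groups}
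\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a discrete subgroup of a semisimple Lie group $G$. If $G$ is complex and adjoint, and $\Gamma$ is a torsion-free lattice in a real reductive subgroup, we prove that $\Gamma\bs G$ is the dense orbit of a compact complex $G$-manifold if and only if the lattice is uniform. If $G=\PGL_n(\RR)$ and $\Gamma$ preserves a properly convex domain, we define an open subset of the wonderful compactification of $G$, and prove that its quotient is compact if and only if the action on the domain is convex cocompact. In both settings we obtain Zariski dense subgroups that admit a compactification and are neither Anosov subgroups nor lattices of $G$. It also follows that the locally symmetric spaces of torsion-free convex cocompact projective groups are tame.
\end{abstract}

\maketitle

\section{Introduction}
In 2007 Adolfo Guillot characterized convex cocompact Kleinian groups in holomorphic terms. He proved that a non-elementary discrete subgroup $\Gamma$ of $G=\SL_2(\CC)$ is convex cocompact exactly when $\Gamma\bs G$ is the dense orbit of a compact complex $G$-manifold, and that all these compactifications of $\Gamma\bs G$ are bimeromorphic (see \cite{Gu07}). The problem of finding such compactifications for any complex semisimple group $G$, with $\Gamma$ Zariski dense, torsion-free and not cocompact, has been posed by Akira Fujiki (see \cite{Fu}).

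In higher rank the known solutions come from {\em Anosov subgroups}, a class of word hyperbolic discrete subgroups extending convex cocompact Kleinian groups. They have cocompact domains of discontinuity in flag manifolds (see \cite{GW12}, \cite{KLP18}), and in compactifications of $G$ and of its symmetric space (see \cite{GGKW15}, \cite{GKW15}, \cite{KL18}, \cite{DR24}). For arbitrary discrete subgroups there are domains of proper discontinuity (see \cite{KLP18}, \cite{KL18}, \cite{CLSS26}), whose quotients need not be compact.

Michael Kapovich and Bernhard Leeb call $\Gamma$ {\em S-cocompact} if it acts properly and cocompactly on an open subset of the maximal Satake compactification made of the symmetric space and of whole boundary components. They show in \cite{KL18} that Anosov subgroups are S-cocompact, and they prove the converse for {\em uniformly regular} subgroups. If one asks instead for a cocompact action on a convex subset of the symmetric space, then in a simple group of higher rank Zariski density forces $\Gamma$ to be a uniform lattice (see \cite{KlL06}, \cite{Qu05}).

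These results leave the following question.\footnote{We recall the holomorphic form of the question being attributed to Kapovich, but we cannot give a reference.} Let $\Gamma$ be a Zariski dense discrete subgroup of a simple group $G$, and suppose that $\Gamma\bs G$ has an equivariant holomorphic compactification, or that $\Gamma$ is S-cocompact. Is $\Gamma$ either Anosov or a uniform lattice of $G$? To our knowledge no other example was known. In this paper we answer both forms of the question in the negative, by constructing compactifications for two large classes of groups.

Our constructions take place in the wonderful compactification $\oG$, recalled in Section~\ref{s:wonderful}. In Section~\ref{s:stable} the group $G$ is complex, and we show that {\em every} real reductive subgroup $H$ acts properly and cocompactly on an open subset of $\oG$ that is stable under right multiplication by $G$ (see Theorem~\ref{thm:reductive}).

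We deduce in Section~\ref{s:complex} the solution of Fujiki's problem for all torsion-free lattices $\Gamma$ of such subgroups: $\Gamma\bs G$ has an equivariant compactification if and only if $\Gamma$ is uniform in $H$ (see Theorem~\ref{thm:complex}). Hence every complex simple adjoint group of rank at least $2$ has solutions that are not word hyperbolic (see Corollary~\ref{cor:complex}). The bimeromorphic uniqueness in Guillot's theorem fails as well, and a compactification may have no closed orbit (see Example~\ref{ex:PGL3}).

Sections~\ref{s:centers} and~\ref{s:real} concern discrete subgroups of $\PGL_n(\RR)$ that preserve a properly convex open set $U$ of projective space. We remove from $\oG$ the points whose flag has a member that touches the limit set without entering $U$. Theorem~\ref{thm:real} states that the quotient of the remaining set is compact if and only if $\Gamma$ acts convex cocompactly on $U$ in the sense of Danciger, Gu\'eritaud and Kassel (see \cite{DGK17}). This extends the classical characterization of convex cocompact Kleinian groups by the compactness of the Kleinian manifold. As a consequence all convex cocompact projective groups, hyperbolic or not, are S-cocompact and have a cocompact domain of discontinuity in the manifold of complete flags. This gives Zariski dense counterexamples to the second form of the question for all $n\geq4$ (see Corollaries~\ref{cor:tame} and~\ref{cor:real}).

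In both settings we attach a center to the points of $G$ by solving an extremal problem, and we determine where in $\oG$ the center escapes to infinity. For reductive subgroups we use the length functions of Kempf and Ness, in their real version (see \cite{KN79}, \cite{RS90}), with a generic polarization as in \cite{DH98}. Domains defined by the properness of similar functions were used for Anosov subgroups by Davalo and Riestenberg in \cite{DR24}. For convex sets we maximize on ellipsoids a power of Vinberg's characteristic function.

We do not classify all the groups that admit a compactification. In particular our complex examples are Zariski dense over $\CC$ but lie in real forms, and we do not settle the question for subgroups of a complex group that are Zariski dense over $\RR$.

\subsection*{Notations}
In Sections~\ref{s:stable} and~\ref{s:complex}, $G$ is a connected complex semisimple group of adjoint type and rank $r$. In Sections~\ref{s:centers} and~\ref{s:real} it is $\PGL_n(\RR)$ with $n\geq2$. Section~\ref{s:wonderful} deals with both cases.

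In the complex case we fix a maximal compact subgroup $K$, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, and a Borel subalgebra containing $\mathfrak a$. We denote by $V_1,\ldots,V_r$ the fundamental $\mathfrak g$-modules, by $\omega_i$ the highest weight of $V_i$, and by $\ell_i\subset V_i$ the highest weight line. Each $V_i$ has a $\mathfrak k$-invariant Hermitian product, and $\End V_i$ has the Hilbert--Schmidt norm. An element $g\in G$ acts on $V_i$ up to a root of unity, so $\|gA\|$ and $\|Ag\|$ are well defined for $A\in\End V_i$.

The class of a non-zero vector $v$ in projective space is $[v]$, and $\BB$ is the closed unit ball of $\RR^n$ or $\CC^n$.

\section{Wonderful compactifications and cocompact domains}\label{s:wonderful}
For $G$ complex, the {\em wonderful compactification} $\oG$ is the closure of $G$ in
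\[
\PP(\End V_1)\times\ldots\times\PP(\End V_r).
\]
It is a smooth projective variety, left and right multiplication by $G$ extend to it, and $\oG\smallsetminus G$ is a divisor with normal crossings (see \cite{DP83} and \cite[Section 6.1]{BK05}). We write its points as $x=([A_1],\ldots,[A_r])$.

If $G=\PGL_n(\CC)$ then $V_d=\bigwedge^d\CC^n$ for $1\leq d\leq n-1$. If $G=\PGL_n(\RR)$ we denote by $\oG$ the set of real points of the same variety. It is a closed real analytic manifold, in which $G$ is open and dense.

\begin{definition}
Let $H\subseteq G$ be a closed subgroup. A {\em cocompact domain} for $H$ is an open subset $\Omega\subseteq\oG$ containing $G$, stable under left multiplication by $H$ and right multiplication by $G$, and such that $H$ acts properly on $\Omega$ with compact quotient.
\end{definition}

\begin{lemma}\label{lemma:extremal}
Let $G$ be complex and $x=([A_i])\in\oG$. There exists $k\in K$ such that the image of $A_i$ contains $k\ell_i$ for all $i$.
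\end{lemma}
\begin{proof}
Write $x$ as a limit of elements $k_m\exp(\nu_m)k'_m$, with $k_m,k'_m\in K$ and $\nu_m\in\mathfrak a$ dominant. The operator $e^{-\omega_i(\nu_m)}\exp(\nu_m)$ on $V_i$ has operator norm $1$ and is the identity on $\ell_i$. Along a subsequence it converges to some $D_i$, while $k_m\to k$ and $k'_m\to k'$. Then $[A_i]=[kD_ik']$, and $D_i$ is the identity on $\ell_i$.
\end{proof}

Suppose now that $G$ is $\PGL_n(\CC)$ or $\PGL_n(\RR)$. For $x=([A_d])\in\oG$ we denote by $J(x)$ the set of all $d\in\{1,\ldots,n-1\}$ such that $A_d$ has rank one.

Let $g_m$ be invertible matrices whose classes converge to $x$. We write
\[
g_m=k_m\,\diag(\sigma_1^m,\ldots,\sigma_n^m)\,k'_m,\qquad \sigma_1^m\geq\ldots\geq\sigma_n^m>0,
\]
where $k_m,k'_m$ are unitary, and real if $G$ is real. Let $N_d^m$ be the span of the first $d$ columns of $k_m$. The following two properties are immediate:
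\begin{gather}
v\in N^m_d,\ \|v\|\leq\sigma^m_d \;\Longrightarrow\; v\in g_m\BB \qquad (1\leq d\leq n),\label{eqn:inside}\\
v\in g_m\BB \;\Longrightarrow\; \mathrm{dist}(v,N^m_d)\leq\sigma^m_{d+1}\qquad (0\leq d<n).\label{eqn:near}
\end{gather}

\begin{lemma}\label{lemma:flag}
If $d\in\{1,\ldots,n-1\}\smallsetminus J(x)$ then $\sigma^m_{d+1}/\sigma^m_d$ has a positive limit. If $d\in J(x)$ then this ratio tends to $0$, the subspaces $N^m_d$ converge to a subspace $N_d$, and the image of $A_d$ is the line $\bigwedge^dN_d$.
\end{lemma}
\begin{proof}
The two largest singular values of $\bigwedge^dg_m$ have ratio $\sigma^m_{d+1}/\sigma^m_d$. It converges to the corresponding ratio for $A_d$, which vanishes exactly when $A_d$ has rank one. In this case $(\sigma^m_1\cdots\sigma^m_d)^{-1}\bigwedge^dg_m$ is the sum of an operator of norm $1$ with image $\bigwedge^dN^m_d$ and of an operator tending to $0$. Hence the lines $\bigwedge^dN_d^m$ converge to the image of $A_d$.
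\end{proof}

\begin{definition}
The {\em flag} of $x$ is the increasing sequence of subspaces $N_d=N_d(x)$ for $d\in J(x)$. We also set $N_0=\{0\}$, and we let $N_n$ be the whole space.
\end{definition}

The set of all $x$ with $d\in J(x)$ is closed. On this set $N_d(x)$ is continuous, equivariant under left multiplication, and invariant under right multiplication. We recall from \cite{DP83} that the points with a given flag form a single orbit under right multiplication by $G$.

\begin{remark}\label{rem:satake}
Let $G=\PGL_n(\RR)$. The image of $\oG$ under the map $q\colon([A_d])\mapsto([A_d\,{}^tA_d])$ is the maximal Satake compactification of the symmetric space of $G$ (see \cite{BJ06}). It is a manifold with corners (see \cite{KL18}). The flag of $x$ depends only on $q(x)$, and the boundary components are the sets of boundary points with a given flag.

A cocompact domain $\Omega$ for a discrete subgroup $\Gamma$ therefore satisfies $\Omega=q^{-1}(q(\Omega))$. Since $q$ is proper, $q(\Omega)$ is open and $\Gamma$ acts on it properly and cocompactly. Thus $\Gamma$ is S-cocompact.
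\end{remark}

\section{Stable points for a reductive subgroup}\label{s:stable}
In this section $G$ is complex.

\begin{definition}
A closed real Lie subgroup $H\subseteq G$, with Lie algebra $\mathfrak h$, is {\em reductive} if for a suitable choice of $K$ we have $H=(H\cap K)\exp(\mathfrak h\cap\mathfrak p)$.
\end{definition}

Real reductive algebraic subgroups have this property, and so do their identity components (see \cite{Mo55}). The main result of this section is the following.

\begin{theorem}\label{thm:reductive}
Every reductive subgroup $H\subseteq G$ has a cocompact domain.
\end{theorem}

The theorem follows from Lemma~\ref{lemma:proper} and Proposition~\ref{prop:cocompact} below.

We choose $K$ as in the definition, and $\mathfrak a$ so that it contains a maximal abelian subspace $\mathfrak a_H$ of $\mathfrak h\cap\mathfrak p$. Every element of $\mathfrak h\cap\mathfrak p$ is conjugate under $H\cap K$ to an element of $\mathfrak a_H$. The quotient $Y=H/(H\cap K)$, with base point $o$, is a complete totally geodesic submanifold of $G/K$. Its geodesics are the curves $s\mapsto h\exp(s\mu)o$ with $h\in H$ and $\mu\in\mathfrak h\cap\mathfrak p$.

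\begin{definition}
Fix $t=(t_1,\ldots,t_r)\in\RR_{>0}^r$. For $x=([A_i])\in\oG$ we define $f_x\colon Y\to\RR$ by
\[
f_x(ho)=\sum_{i=1}^r t_i\log\frac{\|h^{-1}A_i\|}{\|A_i\|}.
\]
The point $x$ is {\em stable} if the sets $\{f_x\leq c\}$ are compact for all $c\in\RR$. The set of stable points is denoted by $\Omega_t$.
\end{definition}

The function $f_x(y)$ is smooth in $(x,y)$. We have $f_x(o)=0$ and
\begin{equation}\label{eqn:cocycle}
f_{h^{-1}x}(y)=f_x(hy)-f_x(ho).
\end{equation}
An element $\mu\in\mathfrak h\cap\mathfrak p$ is a Hermitian operator on $V_i$. If $A_{i,c}$ is the composition of $A_i$ with the orthogonal projection onto the eigenspace of $\mu$ with eigenvalue $c$, then
\begin{equation}\label{eqn:convex}
\log\|\exp(-s\mu)A_i\|=\frac12\log\sum_c e^{-2cs}\|A_{i,c}\|^2.
\end{equation}
This function of $s$ is affine if only one $A_{i,c}$ is non-zero, and is strictly convex otherwise. Together with (\ref{eqn:cocycle}), this shows that $f_x$ is convex along all geodesics of $Y$.

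\begin{lemma}\label{lemma:proper}
The set $\Omega_t$ is open, contains $G$, and is stable under left multiplication by $H$ and right multiplication by $G$. The action of $H$ on $\Omega_t$ is proper.
\end{lemma}
\begin{proof}
Stability under $H$ follows from (\ref{eqn:cocycle}). For a fixed $g\in G$ the ratio $\|Ag\|/\|A\|$ lies between two positive constants, so $f_{xg}-f_x$ is bounded, and $\Omega_t$ is stable under $G$.

A non-zero $\mu\in\mathfrak p$ has trace zero on all $V_i$ and is non-zero on one of them. Hence there are constants $a>0$ and $b$ such that $f_e(\exp(\mu)o)\geq a\|\mu\|-b$, where $e\in G$ is the identity. So $e$ is stable and $G\subseteq\Omega_t$.

Let $x$ be stable, and choose $R>0$ such that $f_x\geq2$ on the sphere of radius $R$ around $o$. For all $x'$ in a neighborhood of $x$ we have $f_{x'}\geq1$ on this sphere. By convexity
\[
f_{x'}(y)\geq d(o,y)/R\qquad\text{whenever } d(o,y)\geq R.
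\]
Hence $\Omega_t$ is open. Moreover, for any compact $Q\subset\Omega_t$ there exists $R>0$ such that $f_x(y)>0$ whenever $x\in Q$ and $d(o,y)\geq R$.

Suppose that $x$ and $h^{-1}x$ are both in $Q$. By (\ref{eqn:cocycle}) the numbers $f_x(ho)$ and $f_{h^{-1}x}(h^{-1}o)$ are opposite, so they are not both positive. Since $d(o,ho)=d(o,h^{-1}o)$, we obtain $d(o,ho)<R$. Then $h$ lies in a compact subset of $H$ that depends only on $Q$.
\end{proof}

Compactness of the quotient requires a choice of $t$. For $x\in\oG$, let $S_i(x)$ be the set of weights $\chi$ of $\mathfrak a$ in $V_i$ such that the image of $A_i$ has non-zero projection on the weight space of $\chi$. Set
\[
\mathfrak a_H(x)=\left\{\mu\in\mathfrak a_H\;\middle\vert\;\chi(\mu)=\chi'(\mu)\text{ for all $i$ and all }\chi,\chi'\in S_i(x)\right\}.
\]
In other words, $\mu\in\mathfrak a_H$ lies in $\mathfrak a_H(x)$ if and only if there are real numbers $c_i(\mu)$ with $\mu A_i=c_i(\mu)A_i$ for all $i$. Define
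\[
W(x)=\left\{t\in\RR^r\;\middle\vert\;\sum_i t_ic_i(\mu)=0\text{ for all }\mu\in\mathfrak a_H(x)\right\}.
\]

\begin{lemma}\label{lemma:walls}
Only finitely many subspaces of $\RR^r$ are of the form $W(x)$. If $\mathfrak a_H(x)\neq\{0\}$ then $W(x)\neq\RR^r$.
\end{lemma}
\begin{proof}
The subspace $W(x)$ depends only on the sets $S_i(x)$, whence the first assertion.

Let $0\neq\mu\in\mathfrak a_H(x)$, take $k$ as in Lemma~\ref{lemma:extremal}, and set $\nu=\Ad(k^{-1})\mu$. Then $\nu$ acts on $\ell_i$ by the scalar $c_i(\mu)$. Since $\nu$ stabilizes all the lines $\ell_i$, it belongs to the Borel subalgebra. It also belongs to $\mathfrak p$, so $\nu\in\mathfrak a$ and $c_i(\mu)=\omega_i(\nu)$. The fundamental weights form a basis of $\mathfrak a^*$, therefore the numbers $c_i(\mu)$ are not all zero.
\end{proof}

\begin{definition}
An element $t\in\RR^r_{>0}$ is {\em generic} if $t\notin W(x)$ for all $x$ such that $\mathfrak a_H(x)\neq\{0\}$.
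\end{definition}

By Lemma~\ref{lemma:walls}, generic elements are dense in $\RR^r_{>0}$.

\begin{proposition}\label{prop:cocompact}
If $t$ is generic then $H\bs\Omega_t$ is compact.
\end{proposition}
\begin{proof}
Let $M$ be the set of all $x\in\oG$ such that $o$ is a critical point of $f_x$. It is closed in $\oG$, hence compact. If $x$ is stable then $f_x$ has a minimum at some point $ho$, and $h^{-1}x\in M$ by (\ref{eqn:cocycle}). So $\Omega_t\subseteq HM$, and it suffices to show that $M\subseteq\Omega_t$.

Suppose that $x\in M$ is not stable. By convexity $f_x\geq0$. Some set $\{f_x\leq c\}$ is closed, convex and unbounded, and it contains $o$, so it contains a geodesic ray $s\mapsto\exp(s\mu)o$ with $\mu\neq0$. A bounded convex function on a half-line is non-increasing, hence $f_x$ vanishes on this ray. After replacing $x$ with a translate by $H\cap K$, we may assume that $\mu\in\mathfrak a_H$.

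Since all $t_i$ are positive, none of the functions (\ref{eqn:convex}) is strictly convex. This means that $\mu\in\mathfrak a_H(x)$, so $\mathfrak a_H(x)\neq\{0\}$. For any $\nu\in\mathfrak a_H(x)$ we have
\[
f_x(\exp(s\nu)o)=-s\sum_it_ic_i(\nu),
\]
and the derivative at $s=0$ vanishes because $x\in M$. Then $t\in W(x)$, contrary to our assumption.
\end{proof}

\section{Complex case}\label{s:complex}
\begin{definition}
Let $\Gamma\subset G$ be a discrete subgroup. An {\em equivariant compactification} of $\Gamma\bs G$ is a compact complex manifold with a holomorphic right action of $G$, having a dense open orbit identified with $\Gamma\bs G$.
\end{definition}

\begin{theorem}\label{thm:complex}
Let $\Gamma$ be a torsion-free lattice in a reductive subgroup $H\subseteq G$. Then $\Gamma\bs G$ has an equivariant compactification if and only if $\Gamma\bs H$ is compact. In this case $\Gamma\bs\Omega_t$ is an equivariant compactification for all generic $t$, and the complement of its open orbit is a divisor with normal crossings, possibly empty.
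\end{theorem}

We need the following obstruction. Its proof is the classical lower bound for periods of Lipschitz vector fields (see \cite{Yo69}).

\begin{lemma}\label{lemma:periods}
If $\Gamma\bs G$ has an equivariant compactification, then some neighborhood of $e$ in $G$ meets every conjugate of $\Gamma$ only in $e$.
\end{lemma}
\begin{proof}
Embed the compactification smoothly in a Euclidean space. Extend the vector fields of the action to compactly supported vector fields $F_\xi$ depending $\RR$-linearly on $\xi\in\mathfrak g$. For all $\xi$ in a neighborhood $\mathfrak u$ of $0$, the field $F_\xi$ is $\frac12$-Lipschitz.

Let $\xi\in\mathfrak u$, and suppose that $\exp\xi$ fixes a point $y$ of the open orbit. The curve $c(s)=y\exp(s\xi)$, for $0\leq s\leq1$, is closed, so $\dot c$ has mean zero. If $a=\max\|\dot c\|$ then $\|\dot c(s)-\dot c(s')\|\leq a/2$ for all $s,s'$, and averaging over $s'$ gives $a\leq a/2$. So $c$ is constant, and $\xi=0$ because the stabilizer of $y$ is discrete. The stabilizers of points of the open orbit are the conjugates of $\Gamma$, hence $\exp\mathfrak u$ is the required neighborhood.
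\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Suppose that $\Gamma\bs H$ is compact and $t$ is generic. By Lemma~\ref{lemma:proper} and Proposition~\ref{prop:cocompact}, the group $\Gamma$ acts properly and cocompactly on $\Omega_t$. It acts freely, being torsion-free. Then $\Gamma\bs\Omega_t$ is a compact complex manifold, and right multiplication by $G$ descends to it. The orbit $\Gamma\bs G$ is open and dense, and its complement is locally isomorphic to $\oG\smallsetminus G$.

Conversely, suppose that an equivariant compactification exists. By Lemma~\ref{lemma:periods} there is a compact neighborhood $Z$ of $e$ in $H$ such that $z\mapsto yz$ is injective on $Z$ for all $y\in\Gamma\bs H$. All the sets $yZ$ then have the same positive volume. If $\Gamma\bs H$ were not compact it would contain infinitely many pairwise disjoint sets of this form, and its volume would be infinite.
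\end{proof}

\begin{corollary}\label{cor:complex}
Let $G$ be simple of rank at least $2$. There exists a torsion-free discrete subgroup $\Gamma$, Zariski dense in the complex algebraic group $G$ and not cocompact, such that $\Gamma\bs G$ has an equivariant compactification and $\Gamma$ is not word hyperbolic. In particular $\Gamma$ is not Anosov with respect to any proper parabolic subgroup.
\end{corollary}
\begin{proof}
Let $H$ be the identity component of the split real form of $G$. It has a torsion-free uniform lattice $\Gamma$ by \cite{Bo63}, and $\Gamma$ is Zariski dense in $G$ by the density theorem of \cite{Bo60}. The quotient $\Gamma\bs G$ is not compact, since it maps onto $H\bs G$. Finally $\Gamma$ is quasi-isometric to a symmetric space of rank at least $2$, so it is not word hyperbolic.
\end{proof}

\begin{example}\label{ex:PGL3}
Let $G=\PGL_3(\CC)$ and $H=\PGL_3(\RR)$, and let $t$ be generic with $t_1>t_2$. For a real plane $\Pi\subset\RR^3$, let $\mu_\Pi$ act by $1$ on $\Pi$ and by $-2$ on $\Pi^\perp$.

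If $1\in J(x)$, then the line $N_1(x)$ lies in the complexification of some $\Pi$, and
\[
f_x(\exp(s\mu_\Pi)o)\leq(t_2-t_1)s\qquad(s\geq0).
\]
So $x$ is not stable. If $2\in J(x)$ and $N_2(x)$ is the complexification of $\Pi$, then the same function equals $-(t_1+2t_2)s$, and again $x$ is not stable.

The remaining boundary points are those whose flag is a single non-real plane. They form one orbit of $H\times G$, and $\Omega_t\neq G$ because $H\bs G$ is not compact. Hence $\Omega_t$ is the union $\Omega'$ of $G$ and this orbit. Dually, for $t_2>t_1$ we obtain the union $\Omega''$ of $G$ and the set of points whose flag is a single non-real line.

Let $\Gamma$ be a torsion-free uniform lattice of $H$. The identity of $\Gamma\bs G$ does not extend to a meromorphic map from $X'=\Gamma\bs\Omega'$ to $X''=\Gamma\bs\Omega''$. Indeed, such a map would be holomorphic near the image of some $x\in\Omega'\smallsetminus G$, and would lift to a holomorphic map from a ball around $x$ to $\Omega''$. The intersection of the ball with $G$ is connected and dense, and there the lift is left multiplication by a fixed $\gamma\in\Gamma$. This gives $\gamma x\in\Omega''$, which is false.

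Moreover $G$ has no closed orbit in $X'$. Such an orbit would be compact, and would be the image of the set of points whose flag is a given non-real plane $N$. This set is a bundle over $\PP^2(\CC)$ with fiber $\PGL(N)$, so the stabilizer of $N$ in $\Gamma$ would map onto a uniform lattice of $\PGL(N)$. This is impossible, because the stabilizer preserves the line $N\cap\overline N$.
\end{example}

\section{Convex sets and centers of ellipsoids}\label{s:centers}
From now on $G=\PGL_n(\RR)$. Let $U\subset\PP(\RR^n)$ be a non-empty open set that is {\em properly convex}, i.e.\ convex and bounded in an affine chart, and let $\Gamma\subset G$ be an infinite discrete subgroup preserving $U$.

We fix an open convex cone $C\subset\RR^n$ with image $U$, and we lift $\Gamma$ to the matrices of determinant $\pm1$ that preserve $C$. For $S\subseteq\overline U$ we denote by $\widetilde S\subseteq\overline C$ the cone over $S$, including $0$. Convex hulls are taken in $\overline U$.

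The Hilbert metric $d_U$ is proper and $\Gamma$-invariant, and it dominates a positive multiple of the Euclidean metric of the chart. In particular $\Gamma$ acts properly on $U$. We call a subset of $U$ {\em cocompact} if it is equal to $\Gamma D$ with $D\subset U$ compact. Such a subset is closed in $U$.

\begin{definition}[\cite{DGK17}]
The {\em full orbital limit set} $\Lambda\subseteq\partial U$ is the set of accumulation points of all $\Gamma$-orbits in $U$. The action of $\Gamma$ on $U$ is {\em convex cocompact} if the {\em core} $\K=\conv(\Lambda)\cap U$ is non-empty and cocompact.
\end{definition}

We denote by $L$ the closure of $\Lambda$. It is non-empty since $\Gamma$ is infinite.

\begin{definition}\label{def:tangent}
A subspace $N\subseteq\RR^n$ is {\em tangent} if $\PP(N)$ meets $L$ and does not meet $U$. We denote by $\Omega(U,\Gamma)$ the set of all $x\in\oG$ such that no member of the flag of $x$ is tangent.
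\end{definition}

Tangency is a closed condition in each Grassmannian. Hence $\Omega(U,\Gamma)$ is open, contains $G$, and is stable under $\Gamma$ on the left and $G$ on the right.

If $U$ is strictly convex with $C^1$ boundary, the tangent subspaces are those lying between a limit point and its tangent hyperplane. This is the type of condition used for Anosov subgroups in \cite{GW12}, \cite{KLP18} and \cite{KL18}.

\begin{lemma}\label{lemma:cocompactsets}
Let $S\subseteq U$ be cocompact.
\begin{enumerate}
\item\label{item:boundary} We have $\overline S\smallsetminus U\subseteq\Lambda$.
\item\label{item:ray} Let $z\in C$ and $0\neq p\in\widetilde L$, and suppose that $z_s=[z+sp]$ is in $S$ for all $s\geq0$. Then $\conv(L)\cap U$ is non-empty, and the distance from $z_s$ to it tends to $0$ as $s\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S=\Gamma D$ with $D$ compact. A point of $\overline S\smallsetminus U$ is a limit of points $\gamma_my_m$ with $y_m\to y\in D$. Since $d_U(\gamma_my_m,\gamma_my)\to0$, it is also the limit of $\gamma_my$. This proves (\ref{item:boundary}).

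Let $s_m\to\infty$. After passing to a subsequence, there are $\gamma_m\in\Gamma$ such that $\gamma_mz_{s_m}$ converges to some $w\in D$. The points $z_{s_m}$ tend to $[p]\notin U$, so $\gamma_m$ leaves every finite subset of $\Gamma$. We may then assume that $\gamma_m[z]$ and $\gamma_m[p]$ converge, and both limits are in $L$. The point $w$ lies on the segment joining them, so $w\in\conv(L)\cap U$. This set is $\Gamma$-invariant, hence its distance from $z_{s_m}$ is at most $d_U(\gamma_mz_{s_m},w)$. This proves (\ref{item:ray}).
\end{proof}

In the rest of this section we assume that the action on $U$ is convex cocompact. A segment from a point of $\K$ to a point of $\Lambda$ lies in $\K$ except for its endpoint, so $L\subseteq\overline\K$. Lemma~\ref{lemma:cocompactsets} then gives $L=\Lambda$.

Let $\K'$ be the closed $1$-neighborhood of $\K$ for the metric $d_U$, and let $E\subseteq\overline C$ be the cone over its closure in $\PP(\RR^n)$. The cone $E$ is closed and $\Gamma$-stable. Since $\K'$ is cocompact, Lemma~\ref{lemma:cocompactsets} yields
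\begin{equation}\label{eqn:E}
E\smallsetminus C\subseteq\widetilde L.
\end{equation}

\begin{lemma}\label{lemma:interior}
Let $z\in C$ and $0\neq p\in\widetilde L$. Then $z+sp$ is in the interior of $E$ for all large $s$.
\end{lemma}
\begin{proof}
Choose $y\in C$ with $[y]\in\K$, and $\lambda>1$ such that $\lambda z-y$ and $\lambda y-z$ are in $C$. The same two conditions hold for $z+sp$ and $y+sp$, for all $s\geq0$. Hence the Hilbert distance between $[z+sp]$ and $[y+sp]$ is bounded in terms of $\lambda$.

Now $[y+sp]\in\K$, so $[z+sp]$ stays in a cocompact subset of $U$. By Lemma~\ref{lemma:cocompactsets} its distance from $\K$ is less than $1$ for large $s$.
\end{proof}

Let $C^*$ be the dual cone of $C$, and for $v\in C$ set
\[
\varphi(v)=\left(\int_{C^*}e^{-\xi(v)}\,d\xi\right)^{-1/n}.
\]
The integral is the characteristic function of $C$. It is finite and continuous on $C$, and it tends to infinity at the boundary (see \cite{Vi63}). So $\varphi$ extends continuously to $\overline C$, with value $0$ on $\overline C\smallsetminus C$. The function $\varphi$ is $\Gamma$-invariant and positively homogeneous of degree $1$, and the formula shows that
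\begin{equation}\label{eqn:monotone}
\varphi(v+p)>\varphi(v)\qquad\text{for all } v\in C,\ 0\neq p\in\overline C.
\end{equation}

\begin{definition}
A {\em center} of $g\in\GL_n(\RR)$ is a point $[v]$, where $v$ maximizes $\varphi$ on the compact set $g\BB\cap E$.
\end{definition}

The maximum is positive, so centers exist and lie in $\K'$. They depend only on the class of $g$ in $G$. If $c$ is a center of $g$ and $\gamma\in\Gamma$, then $\gamma c$ is a center of $\gamma g$.

\begin{proposition}\label{prop:centers}
Suppose that $g_m\in G$ converges to $x\in\oG$, and that $c_m$ is a center of $g_m$ converging to $c\in\overline U$. Then $x\in\Omega(U,\Gamma)$ if and only if $c\in U$.
\end{proposition}
\begin{proof}
We lift $g_m$ to a matrix, scaled so that $c_m=[v_m]$ where $v_m$ is a unit vector maximizing $\varphi$ on $g_m\BB\cap E$. Then $v_m$ converges to a unit vector $v\in E$ with $[v]=c$. We use the notations of Lemma~\ref{lemma:flag}. From (\ref{eqn:near}) we obtain, for all $d\in J(x)\cup\{0\}$:
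\begin{equation}\label{eqn:lower}
v\notin N_d\;\Longrightarrow\;\liminf_m\sigma^m_{d+1}>0.
\end{equation}

Suppose first that $c\in U$ and that $N_d$ is tangent for some $d\in J(x)$. Then $v\notin N_d$, so $\sigma_d^m\to\infty$ by (\ref{eqn:lower}) and Lemma~\ref{lemma:flag}. Choose $0\neq p\in N_d\cap\widetilde L$. By Lemma~\ref{lemma:interior} we may rescale $p$ so that $v+p$ is in the interior of $E$. By (\ref{eqn:monotone}) there exists $0<\varepsilon<1$ such that $(1-\varepsilon)\varphi(v+p)>\varphi(v)$.

Take $p_m\in N^m_d$ converging to $p$, and set
\[
w_m=(1-\varepsilon)(v_m+p_m)=(1-\varepsilon)v_m+\varepsilon\cdot\frac{1-\varepsilon}{\varepsilon}\,p_m.
\]
For large $m$ we have $w_m\in E$, and also $w_m\in g_m\BB$ by (\ref{eqn:inside}) and the convexity of $g_m\BB$. Moreover $\varphi(w_m)>\varphi(v_m)$ for large $m$, which contradicts the choice of $v_m$.

Suppose now that $x\in\Omega(U,\Gamma)$ and $c\notin U$. Then $\varphi(v_m)\to0$, and $c\in L$ by (\ref{eqn:E}). Let $d$ be the smallest element of $J(x)\cup\{n\}$ such that $v\in N_d$, and let $d'$ be the largest element of $J(x)\cup\{0\}$ that is less than $d$. Then $v\notin N_{d'}$, and no integer strictly between $d'$ and $d$ is in $J(x)$. By (\ref{eqn:lower}) and Lemma~\ref{lemma:flag}, there exists $\delta>0$ such that $\sigma^m_d\geq\delta$ for large $m$.

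The space $\PP(N_d)$ contains $c\in L$, and $N_d$ is not tangent (this is clear also if $d=n$). So $N_d$ contains a vector $z\in C$. By Lemma~\ref{lemma:interior}, applied to $z$ and $v$, it contains a vector $u$ in the interior of $E$, and we may assume that $\|u\|<\delta$.

Take $u_m\in N^m_d$ converging to $u$. For large $m$ we have $u_m\in g_m\BB\cap E$ by (\ref{eqn:inside}), so $\varphi(v_m)\geq\varphi(u_m)$. But $\varphi(u_m)\to\varphi(u)>0$, a contradiction.
\end{proof}

\section{Real case}\label{s:real}
We keep the notations of Section~\ref{s:centers}, and we no longer assume convex cocompactness.

\begin{theorem}\label{thm:real}
Let $\Gamma\subset\PGL_n(\RR)$ be an infinite discrete subgroup preserving a non-empty properly convex open set $U$. The following are equivalent:
\begin{enumerate}
\item\label{item:cc} the action of $\Gamma$ on $U$ is convex cocompact;
\item\label{item:domain} $\Omega(U,\Gamma)$ is a cocompact domain for $\Gamma$;
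\item\label{item:compact} $\Omega(U,\Gamma)=\Gamma Q$ for some compact subset $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Omega=\Omega(U,\Gamma)$, and assume (\ref{item:cc}). If the action on $\Omega$ is not proper, there are pairwise distinct $\gamma_m\in\Gamma$ and points $x_m$ such that $x_m$ and $\gamma_mx_m$ both converge in $\Omega$. Since $G$ is dense in $\oG$, we may assume that $x_m\in G$. Let $c_m$ be a center of $x_m$. Along a subsequence $c_m$ and $\gamma_mc_m$ converge, and both limits are in $U$ by Proposition~\ref{prop:centers}. This contradicts the properness of the action on $U$.

Next, write $\K'=\Gamma D$ with $D\subset U$ compact. Let $Q$ be the closure in $\oG$ of the set of all elements of $G$ having a center in $D$. Then $Q\subseteq\Omega$ by Proposition~\ref{prop:centers}, and $\Gamma Q$ contains $G$. The set $\Gamma Q$ is closed in $\Omega$ because the action is proper, so $\Gamma Q=\Omega$. This proves (\ref{item:domain}), which clearly implies (\ref{item:compact}).

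Assume (\ref{item:compact}). Fix $y\in U$, and consider the compact set $S=\Gamma y\cup L$ and
\[
\K_0=\conv(S)\cap U.
\]
The set $\K_0$ is $\Gamma$-invariant and closed in $U$, and we claim that it is cocompact. It is enough to show that any sequence $[z_m]\in\K_0$, with $z_m\in C$, has a subsequence converging in $U$ after translating each term by an element of $\Gamma$.

For $z\in C$, the set
\[
I(z)=\left\{w\in\RR^n\;\middle\vert\;z+w\in\overline C,\ z-w\in\overline C\right\}
\]
is a compact convex symmetric neighborhood of $0$, and $I(\gamma z)=\gamma I(z)$. By John's ellipsoid theorem there exists $g_m\in\GL_n(\RR)$ such that
\begin{equation}\label{eqn:john}
g_m\BB\subseteq I(z_m)\subseteq\sqrt n\,g_m\BB.
\end{equation}
We translate $z_m$ and $g_m$ by the same element of $\Gamma$, rescale them by the same factor, and pass to a subsequence. In this way we may assume that the class of $g_m$ is in $Q$ and converges to some $x\in\Omega$, and that $\sigma_1^m=1$.

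Choose a linear form $\xi$ such that $\|w\|\leq\xi(w)$ on $\overline C$. For all $w\in I(z)$ we have
\[
2\|w\|\leq\|z+w\|+\|z-w\|\leq2\xi(z).
\]
Thus (\ref{eqn:john}) gives $\xi(z_m)\geq1$. It also gives $\|z_m\|\leq\sqrt n$, because $z_m\in I(z_m)$. So we may assume that $z_m$ converges to some $z\neq0$.

Let $d$ be the smallest element of $J(x)\cup\{n\}$. By Lemma~\ref{lemma:flag} we have $\sigma^m_d\geq\delta$ for some $\delta>0$, and $\sigma^m_{d+1}\to0$ if $d<n$.

By Carath\'eodory's theorem $z_m$ is a sum of $n$ vectors of $\widetilde S$, and each of them belongs to $I(z_m)$. Let $p_m$ be one of largest norm. Along a subsequence it converges to a non-zero vector $p\in\widetilde S$, and $p\in N_d$ by (\ref{eqn:near}) and (\ref{eqn:john}). So $\PP(N_d)$ meets $U$ or $L$. Since $N_d$ is not tangent, it contains in either case a vector $u\in C$, and we may assume that $\|u\|<\delta$.

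Take $u_m\in N_d^m$ converging to $u$. For large $m$ we have $u_m\in I(z_m)$, by (\ref{eqn:inside}) and (\ref{eqn:john}). In the limit $z-u\in\overline C$, therefore $z\in C$. The claim is proved.

Since $L\subseteq\overline{\K_0}\smallsetminus U$, part (\ref{item:boundary}) of Lemma~\ref{lemma:cocompactsets} gives $L=\Lambda$. The core is then a closed $\Gamma$-invariant subset of $\K_0$, hence it is cocompact. It is non-empty by part (\ref{item:ray}) of the same lemma, applied to the segment from $y$ to any point of $L$. This proves (\ref{item:cc}).
\end{proof}

\begin{corollary}\label{cor:tame}
Suppose that $\Gamma$ acts convex cocompactly on $U$.
\begin{enumerate}
\item The group $\Gamma$ is S-cocompact.
\item The complete flags of $\RR^n$ with no tangent member form a non-empty open set, on which $\Gamma$ acts properly and cocompactly.
\item If $\Gamma$ is torsion-free, then $\Gamma\bs G$ is the dense open orbit of a closed real analytic $G$-manifold, and the locally symmetric space $\Gamma\bs G/\mathrm{PO}(n)$ is the interior of a compact manifold with corners.
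\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (3) follow from Theorem~\ref{thm:real} and Remark~\ref{rem:satake}.

For part (2), the points of $\oG$ whose flag is complete form a compact set, which maps continuously and equivariantly onto the flag manifold. Its intersection with $\Omega(U,\Gamma)$ is closed in $\Omega(U,\Gamma)$, and is the inverse image of the set in the statement. So the action on the latter is proper and cocompact. The set is non-empty because it contains every flag whose first member is a point of $U$.
\end{proof}

\begin{example}
Let $U\subset\PP(\RR^3)$ be the coordinate triangle and $\Gamma\cong\ZZ^2$ a lattice in the group of positive diagonal matrices of determinant $1$. Then $L=\partial U$, and the set in part (2) consists of the flags whose point is not on $\partial U$ and whose line is not a supporting line of $U$. Each coordinate line is thus divided by two vertices into two arcs, and only the points of one arc are tangent. This separation has no counterpart in a complex projective line.
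\end{example}

\begin{corollary}\label{cor:real}
For all $n\geq4$, the group $\PGL_n(\RR)$ contains Zariski dense S-cocompact discrete subgroups that are neither Anosov nor lattices.
\end{corollary}
\begin{proof}
For all $n\geq4$ there is a Zariski dense discrete subgroup $\Gamma$ acting cocompactly on a properly convex open set $U$ that is not strictly convex (see \cite{Be06} for $n\leq7$ and \cite{BV23} in general). By Lemma~\ref{lemma:cocompactsets} we have $\Lambda=\partial U$, so the action is convex cocompact and Corollary~\ref{cor:tame} applies.

A discrete group acting cocompactly on $U$ is word hyperbolic only if $U$ is strictly convex (see \cite[Th\'eor\`eme 1.1]{Be04}), so $\Gamma$ is not Anosov. A lattice acts minimally on $\PP(\RR^n)$, whereas $\Gamma$ preserves $\overline U$.
\end{proof}

\end{document}
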